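\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Twincut graphs, the fractional chromatic number and the Hall ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The \emph{Hall ratio} of a graph is the largest ratio between the number of vertices and the
independence number of a subgraph. Dvo\v{r}\'ak, Ossona de Mendez and Wu proved that graphs of Hall
ratio at most $18$ can have arbitrarily large fractional chromatic number. We give a short
deterministic proof, with Hall ratio less than $3$. It consists of two facts about one graph
operation, taken from the construction of twincut graphs.
\begin{itemize}
\item The operation increases the fractional chromatic number by at least $1/2$.
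\item The operation preserves the property of having Hall ratio less than $3$.
\end{itemize}
We also give shorter proofs of the two theorems on $1$-subdivisions from which the result was
originally derived.
\end{abstract}

\section{Introduction}

The fractional chromatic number measures how economically a graph can be colored when each vertex
receives several colors. An \emph{$(a:b)$-coloring} gives each vertex $b\ge 1$ colors from a set of
$a$ colors, so that adjacent vertices have no color in common. The \emph{fractional chromatic number}
$\chi_f(G)$ is the infimum of $a/b$ over all such colorings of $G$. (Our graphs are finite and simple
and have at least one vertex.)

Let $w$ be a non-zero assignment of non-negative weights to the vertices, and let $\alpha_w(G)$ be
the largest weight of an independent set. The color classes of an $(a:b)$-coloring are independent
and cover each vertex $b$ times, and thus
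\begin{equation}\label{eq-weights}
\chi_f(G)\ge w(V(G))/\alpha_w(G).
\end{equation}
By linear programming duality, equality holds for some $w$; see~\cite{SU}. Allowing only the weights
$0$ and $1$ gives the \emph{Hall ratio}
$$\rho(G)=\max_{\emptyset\neq X\subseteq V(G)}\frac{|X|}{\alpha(X)},$$
where $\alpha(X)$ is the largest size of an independent subset of $X$.

Harris~\cite{harris} conjectured that $\chi_f(G)=O(\rho(G))$, and Blumenthal et al.~\cite{blumenthal}
disproved this. Dvo\v{r}\'ak, Ossona de Mendez and Wu~\cite{DOW} showed that $\chi_f$ is unbounded
even on graphs with $\rho\le 18$. Steiner~\cite{steiner} gave a more direct proof, based on a random
construction of Janzer, Steiner and Sudakov~\cite{JSS}. He obtained $\rho\le 4+\varepsilon$ and
remarked that his method can reach $3+\varepsilon$. Both proofs use a random graph whose parts have
rapidly decreasing sizes, and both need separate probabilistic estimates for the two parameters.

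Two further improvements have been announced, as reported in~\cite{BINT,steiner}. Rigaud and Walczak
obtain $\rho\le 3$ for Burling graphs, whose fractional chromatic number is unbounded by a result of
Walczak~\cite{walczak}. Davies, Hatzel and Yepremyan obtain $\rho\le 2+\varepsilon$. We have not seen
the proofs of these two results.

We give a proof that needs only a greedy walk down a tree and a count of leaves. For a graph $G$ and
an integer $m\ge 1$, let $T$ be the rooted tree in which all leaves have depth $m$ and every other
node has $|V(G)|$ children. The graph $T_m(G)$ is built as follows.
\begin{itemize}
\item Start with the non-root nodes of $T$ and no edges.
\item For each non-leaf node of $T$, place a copy of $G$ on the set of its children. Call these sets
\emph{blocks}.
\item For each leaf of $T$, add a new vertex, its \emph{apex}, adjacent to all non-root nodes on the
path from the root to this leaf.
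\end{itemize}
Note that no edge joins two different blocks or two apexes. We prove two properties of this operation.

\begin{theorem}\label{thm-frac}
If $\chi_f(G)\ge t\ge 1$ and $m\ge 2t^2$, then $\chi_f(T_m(G))\ge t+1/2$.
\end{theorem}

\begin{theorem}\label{thm-hall}
If $\rho(G)<3$, then $\rho(T_m(G))<3$ for every $m\ge 1$.
\end{theorem}

Starting from $K_1$ and applying the operation $2c-2$ times with $m=2c^2$, we obtain the main result
of~\cite{DOW} in a stronger form.

\begin{corollary}\label{cor-main}
For each integer $c\ge 1$, some graph $G$ satisfies $\chi_f(G)\ge c$ and $\rho(G)<3$.
\end{corollary}

The operation is not new. Apart from the deletion of the root, it is a special case of the
\emph{realization of a structured tree}, which Bonnet et al.~\cite{twincut} used to define the twincut
graphs, relatives of the graphs of Zykov~\cite{zykov}. Our proof of Theorem~\ref{thm-frac} is a
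fractional version of their argument for the chromatic number. They also announce that twincut graphs
are subgraphs of Burling graphs, so Corollary~\ref{cor-main} is closely related to the result of Rigaud
and Walczak, and we claim no priority for the constant $3$. Bitonti et al.~\cite{BINT} use a different
tree construction to separate the two parameters in hypergraphs of uniformity at least three; the
leaf-counting identity in Lemma~\ref{lemma-tree} appears in their proof as well. Our contribution is
the short argument, and mainly the observation that the strict inequality $\rho<3$ is preserved.

In~\cite{DOW}, the separation is deduced from two theorems on $1$-subdivisions. The
\emph{$1$-subdivision} of $H$ arises by replacing each edge with a path of length two. We call the
original vertices \emph{branch vertices} and the new ones \emph{subdivision vertices}, and
\emph{contains} always refers to subgraphs. Corollary~\ref{cor-main} does not need these theorems.
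Since they are of interest in themselves, we give short proofs of them too.

\begin{theorem}\label{thm-subfrac}
Let $c\ge 2$ be an integer. If $G$ has average degree at least $64c^3$, then $G$ contains the
$1$-subdivision of a graph $H$ with $\chi_f(H)>c$.
\end{theorem}

\begin{theorem}\label{thm-subhall}
For each integer $d\ge 1$, there is a bipartite graph $G$ of average degree at least $d$ such that
$\rho(H)\le 16$ whenever $G$ contains the $1$-subdivision of $H$.
\end{theorem}

The corresponding statements in~\cite{DOW} have $c\ge 10$, $256c^3$ and $18$ in place of $c\ge 2$,
$64c^3$ and $16$.

Theorem~\ref{thm-frac} is proved in Section~\ref{sec-fr} and Theorem~\ref{thm-hall} in
Section~\ref{sec-hr}; this completes the proof of Corollary~\ref{cor-main}. Section~\ref{sec-sub},
which is independent of them, treats $1$-subdivisions.

\section{Fractional chromatic number}\label{sec-fr}

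We look for a path in $T$ that carries many colors, since its apex must avoid all of them.

\begin{proof}[Proof of Theorem~\ref{thm-frac}]
Consider an $(a:b)$-coloring of $T_m(G)$. We walk from the root of $T$ to a leaf, keeping track of
the set $S$ of colors seen so far. Initially $S$ is empty. The children of the current node induce a
copy of $G$, and so one of them has at most $|S|/t$ of its colors in $S$. Indeed, otherwise the colors
of $S$ would give an $(|S|:b')$-coloring of $G$ with $b'>|S|/t$, contrary to $\chi_f(G)\ge t$. We move
to this child, gaining at least $b-|S|/t$ new colors.

At the end of the walk, $|S|\ge (t-1/2)b$. Otherwise, each of the $m$ steps would have gained more
than $b/(2t)$ colors, giving $|S|>mb/(2t)\ge tb$, a contradiction. The apex of the final leaf has $b$
colors outside $S$, and therefore $a\ge (t+1/2)b$.
\end{proof}

\section{Hall ratio}\label{sec-hr}

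We compare two independent sets, one that avoids the apexes and one that uses all available apexes.
The first does well if many blocks are involved. The following lemma shows that the second does well
otherwise. For a set $U$ of non-apex vertices of $T_m(G)$, let $r(U)$ be the number of blocks that
meet $U$.

\begin{lemma}\label{lemma-tree}
If $Z$ is a non-empty set of apexes and every vertex of a set $N$ has a neighbor in $Z$, then
$|N|<r(N)+|Z|$.
\end{lemma}
\begin{proof}
The root-to-leaf paths corresponding to $Z$ form a rooted tree $R$ with $|Z|$ leaves, and
$N\subseteq V(R)$. If a non-leaf node $x$ of $R$ has $k(x)$ children in $R$, then at most $k(x)$
vertices of $N$ lie in the block of children of $x$. Summing over the non-leaf nodes of $R$, we get
$$|N|-r(N)\le\sum_x (k(x)-1)=|E(R)|-(|V(R)|-|Z|)=|Z|-1.\eqno\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hall}]
Since $\rho(G)<3$, each non-empty subset $U$ of a block satisfies $3\alpha(U)>|U|$, that is,
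$3\alpha(U)\ge |U|+1$. There are no edges between blocks, and so
\begin{equation}\label{eq-surplus}
3\alpha(U)\ge |U|+r(U)
\end{equation}
for every set $U$ of non-apex vertices.

Let $X$ be a non-empty set of vertices of $T_m(G)$; we need to show $3\alpha(X)>|X|$. Let $Z$ be the
set of apexes in $X$ and let $Y=X\setminus Z$. By (\ref{eq-surplus}), we can assume
$Z\neq\emptyset$. Let $N$ be the set of vertices of $Y$ with a neighbor in $Z$. Any independent subset
of $Y\setminus N$ remains independent when $Z$ is added. Hence (\ref{eq-surplus}) gives
\begin{align*}
3\alpha(X)&\ge 3\alpha(Y)\ge |Y|+r(N),\\
3\alpha(X)&\ge 3|Z|+3\alpha(Y\setminus N)\ge 3|Z|+|Y|-|N|.
\end{align*}
Adding these inequalities and using Lemma~\ref{lemma-tree}, we conclude that
$$6\alpha(X)\ge 2|X|+\bigl(r(N)+|Z|-|N|\bigr)>2|X|.\eqno\qedhere$$
\end{proof}

\section{$1$-subdivisions}\label{sec-sub}

In this section we keep the constructions of~\cite{DOW} and shorten their analysis. For
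Theorem~\ref{thm-subfrac}, the random sample, the random pairs and the weights all come
from~\cite{DOW}. Sampling directly from the whole graph and counting pairs crudely removes most of the
calculation.

\begin{proof}[Proof of Theorem~\ref{thm-subfrac}]
Passing to a subgraph, we can assume that $G$ has minimum degree at least $32c^3$. Let $n=|V(G)|$.
Put each vertex in a set $B$ independently with probability $p=1/(8c^2)$, and let $A$ consist of the
vertices outside $B$ with at least $2c$ neighbors in $B$. The number of neighbors in $B$ of a given
vertex has mean $\mu\ge 4c$ and variance at most $\mu$. By Chebyshev's inequality, it is less than
$2c$ with probability at most $4/\mu\le 1/2$. Therefore
$$\text{E}[|A|]\ge (1-p)n/2>n/4=2c^2\,\text{E}[|B|],$$
and we can fix $B$ so that $|A|>2c^2|B|$. In particular, $A$ and $B$ are non-empty.

For each $v\in A$, fix a set $N_v$ of $2c$ neighbors of $v$ in $B$, and choose a pair of vertices of
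$N_v$ uniformly and independently at random. The chosen pairs are the edges of a graph $H$ on $B$
whose $1$-subdivision is contained in $G$. Let the weight $w(u)$ of $u\in B$ be the number of
$v\in A$ with $u\in N_v$, so that $w(B)=2c|A|$.

Consider $Z\subseteq B$ with $w(Z)\ge 2|A|$. The set $N_v$ contains fewer than $2c^2$ pairs, and at
least $|N_v\cap Z|-1$ of them lie in $Z$. Thus $Z$ is independent in $H$ with probability at most
$$\prod_{v\in A}\exp\Bigl(-\frac{|N_v\cap Z|-1}{2c^2}\Bigr)
=\exp\Bigl(-\frac{w(Z)-|A|}{2c^2}\Bigr)<e^{-|B|}.$$
There are at most $2^{|B|}$ such sets $Z$, so for some choice of $H$ none of them is independent.
Then $\alpha_w(H)<2|A|$, and $\chi_f(H)>c$ by (\ref{eq-weights}).
\end{proof}

For Theorem~\ref{thm-subhall}, we follow~\cite{DOW} in using the random graph of Pyber, R\"odl and
Szemer\'edi~\cite{PRS}. In~\cite{DOW}, the two possible sides for the branch vertices are analyzed
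separately. We cover both by one sparsity estimate, of the kind used in~\cite{JSS,NW,steiner}.

Let $K=100d$ and $n=K^{4^d}$. Let $b_i=n/K^{4^i}$ for $1\le i\le d$, and let $b_{d+1}=0$. Take
disjoint sets $A,B_1,\ldots,B_d$ with $|A|=n$ and $|B_i|=b_i$. Form $G$ by joining each vertex of $A$
to one vertex of each $B_i$, with all choices uniform and independent. Note that
$b_i+\cdots+b_d\le 2b_i\le n$ for each $i$. Thus $G$ is bipartite with $dn$ edges and at most $2n$
vertices, and its average degree is at least $d$. For $0\le m\le d$, let $G_m$ be the subgraph induced
by $A\cup B_1\cup\cdots\cup B_m$.

\begin{lemma}\label{lemma-sparse}
With positive probability, the following holds for all $m\in\{2,\ldots,d\}$. If $G_{m-1}$ contains
the $1$-subdivision of a graph with $s\le 4b_m$ vertices, then this graph has fewer than $3s$ edges.
\end{lemma}
\begin{proof}
Fix $m$ and $s$ with $1\le s\le 4b_m$. It suffices to exclude graphs with exactly $3s$ edges. A
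potential $1$-subdivision is specified by $s$ branch vertices, $3s$ subdivision vertices, and two
branch vertices for each subdivision vertex. Its $6s$ edges are all present in $G_{m-1}$ with
probability at most $b_{m-1}^{-6s}$. Indeed, if they can be present at all, then they come from
distinct independent choices, each among at least $b_{m-1}$ vertices.

Let $x=K^{4^{m-1}}$, so that $b_{m-1}=n/x$ and $s\le 4n/x^4$. Using $\binom{N}{k}\le(3N/k)^k$, the
probability of failure for $m$ and $s$ is at most
$$\binom{2n}{s}\binom{2n}{3s}s^{6s}b_{m-1}^{-6s}
\le\Bigl(\frac{48n^4s^2}{b_{m-1}^6}\Bigr)^s\le\Bigl(\frac{768}{x^2}\Bigr)^s\le (2d)^{-s}.$$
The sum over $s\ge 1$ is at most $1/d$, and there are only $d-1$ values of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-subhall}]
Fix $G$ as in Lemma~\ref{lemma-sparse}, and suppose it contains the $1$-subdivision of a graph $H$
with $s$ vertices. Every subgraph of $H$ has the same property, so it suffices to find an independent
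set of size at least $s/16$ in $H$.

Let $m\ge 1$ be the least integer with $s\ge 4b_{m+1}$. At most $2b_{m+1}\le s/2$ vertices of $G$ lie
outside $G_m$. For each of them that is a branch vertex, delete it from $H$, and for each of them that
subdivides an edge, delete one end of this edge. This leaves an induced subgraph $H'$ of $H$ with at
least $s/2$ vertices, whose $1$-subdivision lies in $G_m$.

Let $I$ be the set of vertices of $H'$ in $B_m$, and let $M$ be the set of edges of $H'$ subdivided by
vertices of $B_m$. No vertex of $G$ has two neighbors in $B_m$, so $I$ is independent in $H'$ and $M$
is a matching. The $1$-subdivision of $H'-M-I$ lies in $G_{m-1}$. Hence every subgraph of $H'-M-I$ has
a vertex of degree at most $5$. For $m=1$ this holds because $G_0$ has no edges, and for $m\ge 2$ it
follows from Lemma~\ref{lemma-sparse}, as $s<4b_m$ by the choice of $m$.

Consequently, every subgraph of $H'-I$ has a vertex of degree at most $6$, and $H'-I$ can be greedily
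colored with $7$ colors. Using one more color for $I$, we obtain an $8$-coloring of $H'$. Its largest
color class has at least $s/16$ vertices.
\end{proof}

\end{document}
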